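\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}

\title[Weighted square function estimates]{A short proof of the sharp weighted square function estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ba\~nuelos and Os\k{e}kowski on the weighted $L^p$ norm of the square function of a continuous martingale, with the optimal dependence on both the $A_p$ characteristic and $p$. It\^o's formula for the monomial $x^{1/2}g^{1/4}$ reduces the problem to a maximal estimate, and Doob's inequality then gives the result for every $1<p<\infty$, with smaller constants. Neither sparse domination nor an extrapolation theorem is used.
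\end{abstract}

\maketitle

\section{Introduction}

In \cite{BO2}, Ba\~nuelos and Os\k{e}kowski extended their $L^2$ results from \cite{BO1} and determined how the norm of the martingale square function on a weighted $L^p$ space grows with the characteristic of the weight and with $p$. The purpose of this note is to derive their theorem directly from It\^o's formula and Doob's maximal inequality.

We work in the setting of \cite{BO2}. The probability space $(\Omega,\F,\Pro)$ carries a filtration $(\F_t)_{t\geq0}$ which satisfies the usual conditions and whose martingales are all continuous. For a real, uniformly integrable martingale $X$, let $\langle X\rangle$ be its quadratic variation, with the convention $\langle X\rangle_0=X_0^2$. A \emph{weight} is a strictly positive integrable random variable $W$. For any weight we write $W_t=\E(W|\F_t)$ and $\|f\|_{L^p(W)}=(\E|f|^pW)^{1/p}$. Given $1<p<\infty$, put $p'=p/(p-1)$. As in \cite{IK}, we call $W$ an $A_p$ weight if
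\[
[W]_{A_p}=\sup_{t\geq0}\Big\|W_t\,\E\big(W^{-1/(p-1)}\big|\F_t\big)^{p-1}\Big\|_\infty<\infty .
\]
We assume that $\F$ equals $\F_\infty=\sigma(\bigcup_t\F_t)$. This costs nothing: replacing $W$ by $\E(W|\F_\infty)$ preserves the norms below and, by Jensen's inequality, does not increase $[W]_{A_p}$.

\begin{theorem}\label{main}
Let $1<p<\infty$. For every $A_p$ weight $W$ and every uniformly integrable martingale $X$,
\begin{equation}\label{mainin}
\|\langle X\rangle_\infty^{1/2}\|_{L^p(W)}\leq K_p[W]_{A_p}^{\max\{1/2,1/(p-1)\}}\|X_\infty\|_{L^p(W)},
\end{equation}
where
\[
K_p=\begin{cases}47(p-1)^{-1}&\text{if }1<p<3,\\ 14p^{1/2}&\text{if }p\geq3.\end{cases}
\]
On the Brownian filtration, the exponent of $[W]_{A_p}$ cannot be lowered for any $p$, and the orders of $K_p$ as $p\to1$ and $p\to\infty$ cannot be improved even for $W=1$.
\end{theorem}

This is Theorem 1.1 of \cite{BO2}, with $47$ and $14$ in place of $553$ and $189$. As in that paper, the bound passes to the Littlewood--Paley function
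\[
g_*(f)(e^{i\theta})=\left(\frac1\pi\int_\D\frac{1-|z|^2}{|z-e^{i\theta}|^2}\ln\frac1{|z|}\,|\nabla u_f(z)|^2\,dz\right)^{1/2}.
\]
Here $u_f$ is the Poisson extension of $f$ from the circle $\T$ to the disc $\D$, and $dz$ is area measure. For a positive integrable function $w$ on $\T$, set $[w]_{A_{p,\T}}=\sup_\D u_w(u_{w^{-1/(p-1)}})^{p-1}$.

\begin{theorem}\label{circle}
If $2\leq p<\infty$ and $[w]_{A_{p,\T}}<\infty$, then every real $f\in L^p(w)$ satisfies
\[
\|g_*(f)\|_{L^p(w)}\leq K_p[w]_{A_{p,\T}}^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p(w)}.
\]
\end{theorem}

Let us compare the available approaches. The exponent in \eqref{mainin} was obtained for the dyadic square function by Cruz-Uribe, Martell and P\'erez \cite{CMP}. The proof in \cite{BO2} treats $p=3$ with a Bellman function of four variables, glued from three pieces. It reaches the other exponents by Rubio de Francia extrapolation, with the sharp weighted maximal inequality as a further input.

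The other known approach is sparse domination, brought to martingales by Lacey \cite{La} and to continuous time by Domelevo and Petermichl \cite{DP}. Chen, Jiao, Quan and Wu \cite{CJQW} recently used it to obtain the sharp exponent for arbitrary discrete filtrations, with an unspecified dependence on $p$; see \cite{CZZ,CLR} for related work. That route requires a weak-type estimate, an inductive construction of stopping times, a proof of sparseness and a weighted bound for the resulting operator. It also allows jumps, which we do not consider.

Our proof replaces the Bellman function of \cite{BO2}, and the sparse construction, by the inequality
\begin{equation}\label{key}
\E\langle X\rangle_\infty G\leq13\,\E\sup_{t\geq0}X_t^2G_t
\end{equation}
for positive $X$ and an arbitrary weight $G$. No $A_p$ condition appears in it, and its proof in Section \ref{bilinear} comes down to completing one square. In Section \ref{doob} we bound the right-hand side by Doob's inequality, and then prove all the optimality assertions with one family of examples. Section \ref{analytic} contains the proof of Theorem \ref{circle}.

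\section{The proof of the estimate \eqref{key}}\label{bilinear}

\subsection{On the method of proof}
For a nonnegative process $Y$, write $Y_t^*=\sup_{s\leq t}Y_s$ and $Y^*=Y^*_\infty$. To see why \eqref{key} is useful, take $p=3$, $V=W^{-1/2}$ and $G=hW$. Then
\[
X_t^2G_t=\Big(\frac{X_t}{V_t}\Big)^2\,\frac{G_t}{W_t}\,V_t^2W_t\leq[W]_{A_3}\Big(\frac{X_t}{V_t}\Big)^2\,\frac{G_t}{W_t}.
\]
The two quotients are martingales for the measures $Vd\Pro$ and $Wd\Pro$ respectively, so the inequalities of H\"older and Doob finish the proof. This is the computation that \cite{CMP} applies to a sum over a sparse family.

Indeed, \eqref{key} is a counterpart of the quadratic sparse bounds of \cite{BBR}, with the sparse form replaced by the integral of a multilinear maximal function; for the relation between these two objects, see \cite{Ni}. The point here is that the maximal function can be reached directly. We combine two familiar devices. Concave monomials produce Carleson measures in Bellman function arguments (see, e.g., \cite{Be}), and integration by parts against an increasing process is classical in martingale theory (see \cite{Ga}).

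\subsection{A special function}
The function behind the next proof is $m^3x^{1/2}g^{1/4}-\frac34m^4$, where $m$ records the running maximum of $x^{1/2}g^{1/4}$.

\begin{lemma}\label{lemkey}
If $X$ is a uniformly integrable martingale with $X_\infty>0$ and $G$ is a weight, then \eqref{key} holds.
\end{lemma}

\begin{proof}
The paths of $(X_t)$ and $(G_t)$ are continuous and strictly positive, so we may define
\[
R_t=X_t^{1/2}G_t^{1/4},\qquad \xi_t=\int_0^t\frac{dX_s}{X_s},\qquad \eta_t=\int_0^t\frac{dG_s}{G_s}.
\]
By It\^o's formula,
\begin{align*}
\frac{dR_t}{R_t}&=\tfrac12d\xi_t+\tfrac14d\eta_t-\tfrac18d\langle\xi\rangle_t+\tfrac18d\langle\xi,\eta\rangle_t-\tfrac3{32}d\langle\eta\rangle_t\\
&=\tfrac12d\xi_t+\tfrac14d\eta_t-\tfrac1{12}d\langle\xi\rangle_t-\tfrac1{96}d\langle2\xi-3\eta\rangle_t .
\end{align*}
Insert this into $d\big((R_t^*)^3R_t\big)=(R_t^*)^3dR_t+R_t\,d(R_t^*)^3$. Since $R_t\leq R_t^*$, we have
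\[
(R_t^*)^3R_t\,d\langle\xi\rangle_t\geq R_t^4\,d\langle\xi\rangle_t=G_t\,d\langle X\rangle_t
\qquad\text{and}\qquad R_t\,d(R_t^*)^3\leq\tfrac34\,d(R_t^*)^4.
\]
Hence, for a continuous local martingale $L$ with $L_0=0$,
\[
0\leq(R_t^*)^3R_t\leq L_t+\tfrac14R_0^4+\tfrac34(R_t^*)^4-\tfrac1{12}\int_0^tG_s\,d\langle X\rangle_s .
\]
Take expectations at the time $n\wedge\inf\{t:|L_t|\geq n\}$ and let $n\to\infty$. Monotone convergence gives
\[
\E\int_0^\infty G_s\,d\langle X\rangle_s\leq12\,\E(R^*)^4 .
\]
As $\langle X\rangle$ is adapted and nondecreasing, the left-hand side equals $\E(\langle X\rangle_\infty-X_0^2)G$ (optional projection, \cite[VI.57]{DM}). It remains to add $\E X_0^2G=\E R_0^4\leq\E(R^*)^4$ and to note that $(R^*)^4=\sup_tX_t^2G_t$.
\end{proof}

\section{Doob's inequality: proof of Theorem \ref{main}}\label{doob}

\subsection{The upper bound}
We need two standard forms of Doob's inequality. The second is a variant of the $L^1$ bound for the logarithmic maximal function, which was applied to sharp weighted estimates in \cite{HP}.

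\begin{lemma}\label{lemdoob}
Let $U$ be a weight and let $Y$ be a nonnegative, continuous, adapted process.

(i) If $1<r<\infty$, $\zeta\geq0$ and $Y_t\leq\E(\zeta|\F_t)$ for all $t$, then
\[
\Big\|\sup_tY_t/U_t\Big\|_{L^r(U)}\leq r'\|\zeta/U\|_{L^r(U)}.
\]

(ii) If $Y$ is nondecreasing and $s\geq0$, then $\E\sup_tY_tU_t^{-s}\leq e\,\E Y_\infty U^{-s}$.
\end{lemma}

\begin{proof}
The quotient $\E(\zeta|\F_t)/U_t$ is the conditional expectation of $\zeta/U$ under the probability $Ud\Pro/\E U$, so (i) is Doob's inequality for that probability. For (ii), Jensen's inequality gives
\[
(Y_tU_t^{-s})^{1/r}\leq\E\big((Y_\infty U^{-s})^{1/r}\big|\F_t\big),\qquad r>1.
\]
By (i) with the weight $1$, we get $\E\sup_tY_tU_t^{-s}\leq(r')^r\,\E Y_\infty U^{-s}$. Now let $r\to\infty$.
\end{proof}

For $p\leq2$ we shall use a majorant $Z$ of $X^*$ taken from Lerner's proof \cite{Le} of Buckley's theorem (see also \cite{DP}). Testing against $Z^{p-2}W$ is an idea from the proofs of extrapolation \cite{Du}, but here this weight need not belong to any Muckenhoupt class. For linear sparse operators, a treatment of all $p$ without extrapolation was given by Moen \cite{Mo}.

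\begin{proof}[Proof of \eqref{mainin}]
Assume that $X_\infty\in L^p(W)$, and put $S=\langle X\rangle_\infty^{1/2}$, $c=[W]_{A_p}\geq1$ and $V=W^{-1/(p-1)}$. We may suppose that $V$ is integrable. Indeed, $\E(V|\F_0)$ is finite, so we can replace $(X,W)$ by $(0,1)$ on the event $\{\E(V|\F_0)>n\}$, which does not increase $c$, and let $n\to\infty$. By continuity, almost surely
\begin{equation}\label{Ap}
V_t^{p-1}W_t\leq c\qquad\text{for all }t\geq0 .
\end{equation}
Until the last step we also suppose that $X_\infty\geq\e$ for a constant $\e>0$. Let $F_t=X_t/V_t$. Since $V^pW=V$, Lemma \ref{lemdoob}(i) gives
\begin{equation}\label{F}
\|F^*V\|_{L^p(W)}=\|F^*\|_{L^p(V)}\leq p'\|X_\infty/V\|_{L^p(V)}=p'\|X_\infty\|_{L^p(W)}.
\end{equation}

\smallskip
\emph{Case $p>2$.} Let $\gamma=\max\{1,2/(p-1)\}$. By \eqref{Ap},
\[
V_t^2W_t\leq c^\gamma U_t^{-s},\qquad\text{where}\quad(U,s)=\begin{cases}\big(W,\frac{3-p}{p-1}\big)&\text{if }p<3,\\[2pt] (V,\,p-3)&\text{if }p\geq3.\end{cases}
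\]
In both cases $s\geq0$ and $U^{-s}=V^2W$. Let $q=(p/2)'$, take $h>0$ with $\|h\|_{L^q(W)}\leq1$, and put $G=hW$ and $H_t=G_t/W_t$. Then $\|H^*\|_{L^q(W)}\leq p/2$ by Lemma \ref{lemdoob}(i), and
\[
X_t^2G_t=F_t^2H_tV_t^2W_t\leq c^\gamma(F_t^*)^2H_t^*\,U_t^{-s}.
\]
We apply Lemma \ref{lemkey}, Lemma \ref{lemdoob}(ii) and H\"older's inequality to get
\[
\E S^2hW\leq13e\,c^\gamma\,\E(F^*V)^2H^*W\leq13e\,c^\gamma\,\frac p2\,\|F^*V\|_{L^p(W)}^2 .
\]
Taking the supremum over $h$ and using \eqref{F}, we obtain
\begin{equation}\label{large}
\|S\|_{L^p(W)}\leq(13ep/2)^{1/2}\,p'c^{\gamma/2}\|X_\infty\|_{L^p(W)}.
\end{equation}

\smallskip
\emph{Case $p\leq2$.} Define $Z$ by $Z^{p-1}=c\sup_t(F_t^*)^{p-1}/W_t$. Lemma \ref{lemdoob}(i), with $r=p'$ and $\zeta=(F^*)^{p-1}$, yields
\[
\|Z\|_{L^p(W)}^{p-1}\leq pc\,\big\|(F^*)^{p-1}/W\big\|_{L^{p'}(W)}=pc\,\|F^*V\|_{L^p(W)}^{p-1}.
\]
By \eqref{F} and the inequality $p^{1/(p-1)}\leq e$,
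\begin{equation}\label{Z}
\|Z\|_{L^p(W)}\leq e\,p'c^{1/(p-1)}\|X_\infty\|_{L^p(W)}.
\end{equation}
Next, \eqref{Ap} gives $X_t^{p-1}W_t\leq cF_t^{p-1}$. Therefore
\[
X_t\leq Z\qquad\text{and}\qquad X_t^{p-1}W_t\leq c(F^*)^{p-1}\leq Z^{p-1}W,
\]
where the last bound follows by letting $t\to\infty$ in the definition of $Z$. Since $\e\leq Z<\infty$, the variable $G=Z^{p-2}W$ is a weight. From $Z\geq X_t$ and $p\leq2$ we get $G_t\leq X_t^{p-2}W_t$, and so
\[
X_t^2G_t\leq X_t^pW_t\leq Z^pW.
\]
Lemma \ref{lemkey} now gives $\E S^2Z^{p-2}W\leq13\,\E Z^pW$. By H\"older's inequality,
\[
\E S^pW\leq(\E S^2Z^{p-2}W)^{p/2}(\E Z^pW)^{1-p/2}\leq13^{p/2}\,\E Z^pW,
\]
and \eqref{Z} implies
\begin{equation}\label{small}
\|S\|_{L^p(W)}\leq\sqrt{13}\,e\,p'c^{1/(p-1)}\|X_\infty\|_{L^p(W)}.
\end{equation}

\smallskip
\emph{General $X$.} Write $X$ as the difference of the martingales with terminal values $X_\infty^++\e$ and $X_\infty^-+\e$. The square function is subadditive, and
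\[
\|X_\infty^+\|_{L^p(W)}+\|X_\infty^-\|_{L^p(W)}\leq2^{1/p'}\|X_\infty\|_{L^p(W)}.
\]
Letting $\e\to0$, we see that \eqref{large} and \eqref{small} hold for $X$ with the extra factor $2^{1/p'}$. The resulting constant is at most $\sqrt{26}\,e\,p'<14p'$ for $p\leq2$, and at most $\sqrt{26ep}\,p'<9p'\sqrt p$ for $p>2$. In both ranges it is smaller than $K_p$.
\end{proof}

\subsection{Sharpness}
The examples are Brownian versions of the usual power weights and power functions (cf. \cite{Bu}). For $W=1$, the exact constants were found by Davis \cite{Da}.

Let $B$ be a one-dimensional Brownian motion. Put $\tau_0=0$ and
\[
\tau_n=\inf\{t>\tau_{n-1}:|B_t-B_{\tau_{n-1}}|=1\},\qquad N=\min\{n\geq1:B_{\tau_n}-B_{\tau_{n-1}}=-1\}.
\]
By the strong Markov property and symmetry, $\Pro(N=n)=2^{-n}$, and the variables $\theta_n=\tau_n-\tau_{n-1}$ form an i.i.d.\ sequence independent of $N$. Let $\kappa=\E\theta_1^{1/2}\in(0,1]$. For $|b|<2$, set $m(b)=\E b^N=b/(2-b)$.

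On the event $\{N\geq n,\ \tau_{n-1}\leq t<\tau_n\}$, the conditional probability of $\{N>n\}$ given $\F_t$ is $u_t=(1+B_t-B_{\tau_{n-1}})/2$. Hence, on this event,
\begin{equation}\label{explicit}
\E(b^N|\F_t)=b^n\big(1-u_t+u_tm(b)\big),
\end{equation}
while $\E(b^N|\F_t)=b^N$ for $t\geq\tau_N$. Since $m\leq1$ on $(0,1]$ and $m\geq1$ on $[1,2)$, formula \eqref{explicit}, applied to a weight and to its power $-1/(p-1)$, shows that
\begin{equation}\label{char}
[b^N]_{A_p}\leq m(b),\qquad[b^{(1-p)N}]_{A_p}\leq m(b)^{p-1}\qquad(1<b<2).
\end{equation}
It also shows that the martingale with $X_\infty=b^N$, $|b|<2$, satisfies
\[
S^2=\langle X\rangle_\infty\geq\Big(\frac{b-1}{2-b}\Big)^2\sum_{n\leq N}b^{2n}\theta_n .
\]
Condition on $N$ and apply Jensen's inequality to the vector $(\theta_n^{1/2})_{n\leq N}$. For every weight $W$ that is a function of $N$, we get
\begin{align}
\|S\|_{L^p(W)}&\geq\kappa\,\frac{b-1}{2-b}\,\|X_\infty\|_{L^p(W)}&&\text{if }X_\infty=b^N,\ 1<b<2,\label{exA}\\
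\|S\|_{L^p(W)}&\geq\tfrac23\kappa\,\|N^{1/2}\|_{L^p(W)}&&\text{if }X_\infty=(-1)^N.\label{exB}
\end{align}
In both cases $\sup_t|X_t|$ is at most a constant multiple of $|X_\infty|$, so $X$ is bounded in $L^p(W)$ whenever $X_\infty\in L^p(W)$.

\smallskip
\emph{The exponent.} Suppose that \eqref{mainin} holds with some constant and some exponent $\beta\geq0$. First use \eqref{exA} with $W=b^{(1-p)N}$, for which $\E X_\infty^pW=m(b)<\infty$. Letting $b\uparrow2$ and comparing with \eqref{char}, we get $\beta\geq1/(p-1)$.

Next use \eqref{exB} with $W=b^N$, $1<b<2$. Under $Wd\Pro/\E W$, the event $\{N>n\}$ has probability $(b/2)^n\geq1-n(2-b)/2$. This is at least $1/2$ for $n=\lfloor1/(2-b)\rfloor$. Since $|X_\infty|=1$, it follows that
\[
\|S\|_{L^p(W)}\geq\tfrac13\kappa(2-b)^{-1/2}\|X_\infty\|_{L^p(W)}.
\]
Letting $b\uparrow2$ and using \eqref{char} again, we get $\beta\geq1/2$.

\smallskip
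\emph{The orders in $p$.} Let $C_p$ be the best constant in \eqref{mainin} for $W=1$. The variable $b^N$ belongs to $L^p$ for $1<b<2^{1/p}$, and $2-2^{1/p}\leq(2\ln2)/p'$. Thus \eqref{exA} gives
\[
C_p\geq\kappa\,\frac{2^{1/p}-1}{2-2^{1/p}}\geq\frac{\kappa}{4(p-1)}\qquad(1<p\leq2).
\]
Finally, $\Pro(N\geq p)\geq2^{-p}$, so \eqref{exB} gives $C_p\geq\kappa\sqrt p/3$. The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{circle}}\label{analytic}

The deduction is that of \cite{BO2}. Let $B$ now be a planar Brownian motion starting at $0$, and let $\tau$ be its exit time from $\D$, so that $B_\tau$ is uniform on $\T$. By H\"older's inequality, $f$ is integrable. Put $W=w(B_\tau)$ and $X_t=\E(f(B_\tau)|\F_t)$.

For any integrable $\varphi$ on $\T$ we have $\E(\varphi(B_\tau)|\F_t)=u_\varphi(B_t)$ on $\{t<\tau\}$. Hence $[W]_{A_p}\leq[w]_{A_{p,\T}}$ and, by It\^o's formula, $\langle X\rangle_\infty\geq\int_0^\tau|\nabla u_f(B_s)|^2ds$. We use the representation
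\[
g_*(f)^2(B_\tau)=\E\Big(\int_0^\tau|\nabla u_f(B_s)|^2\,ds\,\Big|\,B_\tau\Big)
\]
from \cite[p.~650]{Ba}. Since $p\geq2$ and $W$ is a function of $B_\tau$, the conditional Jensen inequality yields
\[
\E\,g_*(f)^p(B_\tau)\,w(B_\tau)\leq\E\langle X\rangle_\infty^{p/2}W.
\]
An application of \eqref{mainin} finishes the proof.\qed

\end{document}
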